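# A short proof of the parametrization of depth-zero supercuspidal representations of adjoint groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii constructed a surjection from depth-zero cuspidal enhanced L-parameters onto the depth-zero supercuspidal representations of a simple adjoint group that splits over an unramified extension. He showed that it is bijective in a list of cases, and that the formal degree conjecture holds whenever it is bijective. We give a short proof of all these statements. It also gives bijectivity for every quasi-split simple group, and it places no restriction on the residual characteristic.

## 1. Introduction

Let $F$ be a non-archimedean local field with residue field $k=\mathbb F_q$ of characteristic $p$. Let $G$ be an adjoint group over $F$ that splits over an unramified extension. Write ${}^LG=\hat G\rtimes\langle\sigma\rangle$, where $\sigma\in W_F/I_F$ is the arithmetic Frobenius. As an inner twist of its quasi-split form, $G$ is labelled by a character $\xi$ of $Z(\hat G)^\sigma$.

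For an L-parameter $\varphi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LG$, put $S_\varphi=Z_{\hat G}(\varphi)$ and let $u_\varphi$ be its unipotent element. A pair $(\varphi,\epsilon)$ with $\epsilon\in\operatorname{Irr}S_\varphi$ is *cuspidal* if $S_\varphi$ is finite and $(u_\varphi,\epsilon)$ is a cuspidal pair for $Z_{\hat G}(\varphi(W_F))$ [AMS, Definition 6.9].

Let $\Phi(G)$ be the set of $\hat G$-classes of cuspidal pairs such that $\varphi$ is trivial on the wild inertia group $P_F$ and $Z(\hat G)^\sigma$ acts on $\epsilon$ by $\xi$. Let $\Pi(G)$ be the set of isomorphism classes of irreducible depth-zero supercuspidal representations of $G(F)$.

**Theorem.**

**(a)** *There is a surjection $\mathrm{LLC}:\Phi(G)\to\Pi(G)$. It matches $\varphi|_{I_F}$ with the semisimple label of the depth-zero type, commutes with weakly unramified twists, and extends the constructions of* [DR] *and* [FOS].

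**(b)** *It is bijective if $G$ is simple and is either quasi-split or any form of type $A_n$, $B_n$ or $E_6$.*

**(c)** *Whenever it is bijective, for $\psi$ of order zero and the Haar measure of* [HII],
$$\operatorname{fdeg}\mathrm{LLC}(\varphi,\epsilon)=\frac{\dim\epsilon}{|S_\varphi|}\,|\gamma(0,\varphi,\mathrm{Ad},\psi)|.\tag{1}$$

### Previous results

DeBacker and Reeder [DR] treated regular parameters, and Feng, Opdam and Solleveld [FOS] treated unramified ones. For simple $G$, Fujii [Fu, Theorems 1.1 and 1.2] constructed a surjection and proved (c). He proved bijectivity for:

- types $A_n$, $E_6$, $E_8$, $F_4$, $G_2$ and ${}^3D_4$;
- split $C_n$ and split $E_7$;
- type $B_n$, and quasi-split ${}^2D_{2n}$ and $D_{2n+1}$, when $p$ is odd.

Groups of type $E_8$, $F_4$, $G_2$ and ${}^3D_4$ are always quasi-split, so (b) contains this list. It adds split $D_{2n}$ and removes the hypothesis on $p$.

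A later preprint of Mishra [Mi] states a pinning-normalized bijection for general reductive groups. It rests on a refined Jordan decomposition for disconnected finite groups that keeps track of Clifford cocycles (see [AM], [EJD]). Solleveld [So] obtains a canonical Jordan decomposition for disconnected groups from Lusztig–Yun's endoscopy for Hecke categories. We use none of these results. Like Fujii's map, ours depends on choices, and we make no bijectivity claim outside (b).

### What is new

The contribution is the proof. We keep Fujii's idea of reducing to unipotent representations of the group $H$ dual to $Z_{\hat G}(\varphi(I_F))$, and we simplify it in three places.

1. **One index set serves both $G$ and $H$** (§3). Vertices, Lusztig series and inner forms are encoded together by cosets in the Iwahori–Weyl group, and the cosets for $G$ and for $H$ are the same objects. This replaces the embeddings of tori and apartments for each inner twist, the comparison of disconnected finite groups, and the inverse construction.
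2. **Bijectivity reduces to extending one representation from each orbit of diagonal automorphisms** (§§4–5). The pinning needed for this comes from one invariant polynomial, with no computation of Tits lifts.
3. **The extension is found by classical arguments** (§6). Unlike [Fu], we do not need the equivariant Jordan decomposition of Digne–Michel and Cabanes–Späth, Kaletha's theory of non-singular packets, embeddings of buildings, or the results of Lust–Stevens.

The cosets in §3 generalize the affine Frobenius elements of [DR, §4]; related combinatorics appears in [La]. The division into cases in §6 is close to Fujii's.

## 2. The results we use

In §§2 and 3.1, $G^*$ is any unramified connected reductive group with anisotropic connected centre. We will apply these sections to both $G$ and $H$. Fix a Frobenius lift $\mathrm{Fr}\in W_F$ and a topological generator $\zeta$ of $I_F/P_F$, so that $\mathrm{Fr}\,\zeta\,\mathrm{Fr}^{-1}=\zeta^q$.

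### 2.1. Buildings and depth-zero representations

Let $\breve F$ be the completed maximal unramified extension of $F$. Let $T$ be a maximal $F$-torus of an $F$-Borel subgroup of $G^*$, with normalizer $N$, cocharacter lattice $X$, roots $R$ and Weyl group $W$. A hyperspecial origin identifies the enlarged apartment of $T$ over $\breve F$ with $V=X\otimes\mathbb R$. The Iwahori–Weyl group is
$$\widetilde W=X\rtimes W=W_{\rm af}\rtimes\Omega,$$
where $\Omega\cong X/\mathbb ZR^\vee$ is the stabilizer of the fundamental alcove $C$. For $x\in V$, the stabilizer $W_x$ of $x$ in $W_{\rm af}$ is the Weyl group of $R_x=\{\alpha\in R:\alpha(x)\in\mathbb Z\}$.

The pure inner forms $G_\xi$ of $G^*$ are indexed by the coinvariants $\Omega_\sigma=\operatorname{Irr}Z(\hat G)^\sigma$. Choose representatives $\omega_\xi\in\Omega$, representing the trivial class by $1$, and put $\phi_\xi=\omega_\xi\sigma$. The Frobenius of $G_\xi$ is $\mathrm{Ad}(\dot\omega_\xi)\circ\sigma$, for any lift $\dot\omega_\xi\in N(\breve F)$.

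For a point $x$ of the building of $G_\xi(F)$, let $\widetilde P_x\supset P_x\supset P_x^+$ be its stabilizer, its parahoric subgroup and the pro-unipotent radical. Write $P_x/P_x^+=\mathsf G_x(k)$. We use the following facts from Bruhat–Tits theory ([KP]; see also [FOS, §1]).

- The $G_\xi(F)$-orbits on the building correspond to the $\Omega^\sigma$-orbits on $\overline C^{\phi_\xi}$.
- For $x\in\overline C^{\phi_\xi}$, the group $\mathsf G_x$ has cocharacter lattice $X$, roots $R_x$ and Frobenius $\phi_\xi$. Moreover $\widetilde P_x/P_x$ is the stabilizer $\Omega_x^\sigma$ of $x$ in $\Omega^\sigma$, with its natural action on this root datum.
- The point $x$ is a vertex if and only if $Z(\mathsf G_x)^\circ$ is anisotropic.

By [MP, §6] and [Mo], compact induction is a bijection from conjugacy classes of pairs $(x,\tilde\rho)$ onto $\Pi(G_\xi)$. Here $x$ is a vertex, and $\tilde\rho\in\operatorname{Irr}(\widetilde P_x/P_x^+)$ has cuspidal restriction to $\mathsf G_x(k)$.

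An irreducible representation induced from a representation $\tilde\rho$ of a compact open subgroup $K$ has formal degree $\dim\tilde\rho/\operatorname{vol}K$. For the measure of [HII] we have ([Gr, §4], [DR, §5.1])
$$\operatorname{vol}P_x=q^{-(\dim G^*+\dim T)/2}\,|\mathsf G_x(k)|_{p'}.\tag{2}$$

### 2.2. Lusztig series

Affine maps act on $\hat T=\operatorname{Hom}(X,\mathbb C^\times)$ through their linear parts. For $s\in\hat T$, put $R_s=\{\alpha\in R:s(\alpha^\vee)=1\}$. Let $W_{x,s}\subset W_x$ be the Weyl group of $R_x\cap R_s$.

Let $x\in\overline C^{\phi_\xi}$. An element $f\in W_x\phi_\xi$ defines a maximal torus $\mathsf T_f$ of $\mathsf G_x$, and $\zeta$ identifies $\mathsf T_f(k)$ with $X/(qf-1)X$. So the characters of $\mathsf T_f(k)$ are the $s\in\hat T$ with $f(s)=s^q$. Such an $s$ has finite order prime to $p$.

The rational Lusztig series $\mathcal E$ partition $\operatorname{Irr}\mathsf G_x(k)$. They are indexed by the $W_x$-orbits of pairs
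$$(s,c),\qquad c=W_{x,s}f,\quad f\in W_x\phi_\xi,\quad f(s)=s^q.\tag{3}$$
The series of $(s,c)$ consists of the constituents of the Deligne–Lusztig characters $R_{\mathsf T_{f'}}(s)$ for $f'\in c$.

Let $\mathsf H$ be the connected $k$-group with cocharacter lattice $X$, roots $R_x\cap R_s$ and Frobenius $f$. Put
$$A=\operatorname{Stab}_{W_x}(s,c)/W_{x,s}.$$
In the usual language, $\mathsf H$ is dual to the connected centralizer of the semisimple label, and $A$ is the group of rational components of the full centralizer.

A *diagonal orbit* is an orbit of $(\mathsf G_x)_{\rm ad}(k)$ on $\operatorname{Irr}\mathsf G_x(k)$. We use Lusztig's Jordan decomposition in its original form ([Lu, Proposition 5.1], [DM, §11.5], [GM, Theorem 3.2.22]).

**(J)** *The diagonal orbits $\mathcal O_\lambda\subset\mathcal E$ correspond bijectively to the $A$-orbits of unipotent representations $\lambda$ of $\mathsf H(k)$. The members of $\mathcal O_\lambda$ are cuspidal if and only if $\lambda$ is cuspidal and $Z(\mathsf H)^\circ/Z(\mathsf G_x)^\circ$ is anisotropic. If $A$ fixes $\lambda$, then $|\mathcal O_\lambda|=|A|$, and each $\rho\in\mathcal O_\lambda$ satisfies*
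$$\frac{\dim\rho}{|\mathsf G_x(k)|_{p'}}=\frac{\dim\lambda}{|A|\,|\mathsf H(k)|_{p'}}.\tag{4}$$

### 2.3. Unipotent supercuspidal representations

The following is [FOS, Lemma 15.7 and Theorems 2 and 3].

**(U)** *At a vertex $x$, every cuspidal unipotent representation of $\mathsf G_x(k)$ extends to $\widetilde P_x$. There is a bijection from the classes of unramified cuspidal pairs $(\varphi,\epsilon)$ with central character $\xi$ onto the unipotent members of $\Pi(G_\xi)$. It commutes with weakly unramified twists and satisfies* (1).

In [FOS], enhancements are representations of the preimage $S'_\varphi\subset\hat G_{\rm sc}$ of $S_\varphi Z/Z$, where $Z=Z(\hat G)$. The two conventions are equivalent. Indeed, $S_\varphi$ and $S'_\varphi$ generate the same subgroup of $\hat G$ together with $Z$. Both kinds of enhancement amount to irreducible representations of that subgroup on which $Z$ acts by $\omega_\xi\in X^*(Z)$. This identification preserves dimension and cuspidality.

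## 3. One index set for two groups

### 3.1. Data

A *datum* for $G^*$ is a triple $\mathfrak d=(x,s,c)$ with $x\in V$, $s\in\hat T$ and $c=W_{x,s}f$, where
$$f\in\widetilde W\sigma,\qquad f(x)=x,\qquad f(s)=s^q.$$
The group $\widetilde W$ acts on data, by conjugation on $c$. Define $\mathsf H$ and $A$ as in §2.2, and put
$$\widetilde A=\operatorname{Stab}_{\widetilde W}(\mathfrak d)/W_{x,s}.$$
The *label* of $\mathfrak d$ is the class of $f\sigma^{-1}$ in $\Omega_\sigma$. It is constant on $\widetilde W$-orbits. As a character of $Z(\hat G)^\sigma$, it is the restriction of $f(0)\in X=X^*(\hat T)$.

**Proposition 1.** *The $\widetilde W$-orbits of data with label $\xi$ correspond bijectively to the $G_\xi(F)$-orbits of pairs $(x,\mathcal E)$, where $x$ is a point of the building and $\mathcal E$ is a Lusztig series of $\mathsf G_x(k)$. If $K$ is the stabilizer of $(x,\mathcal E)$ and $\Gamma=K/P_x$, there is an exact sequence*
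$$1\to A\to\widetilde A\to\Gamma\to1.\tag{5}$$

*Proof.* First forget $s$, and consider pairs $(x,W_xf)$ with $f(x)=x$ and label $\xi$. Recall that $\overline C$ is a strict fundamental domain for $W_{\rm af}$. Move $x$ into $\overline C$, and write $f=w\omega\sigma$ with $w\in W_{\rm af}$ and $\omega\in\Omega$. Both $\omega\sigma(x)$ and its image $x$ under $w$ lie in $\overline C$. Hence they are equal, and $w\in W_x$. After conjugating by $\Omega$, the pair is therefore $(x,W_x\phi_\xi)$ with $x\in\overline C^{\phi_\xi}$.

Let $w\in W_{\rm af}$ and $\gamma\in\Omega$. By the same argument, $w\gamma$ carries such a pair to another one $(x',W_{x'}\phi_\xi)$ exactly when $\gamma\in\Omega^\sigma$, $\gamma x=x'$ and $w\in W_{x'}$. By §2.1, the orbits of pairs are thus the $G_\xi(F)$-orbits on the building. The stabilizer of $(x,W_x\phi_\xi)$ is $W_x\rtimes\Omega_x^\sigma$.

The data above $(x,W_x\phi_\xi)$ are precisely the pairs (3). Their $W_x$-orbits are the Lusztig series of $\mathsf G_x(k)$, compatibly with the action of $\Omega_x^\sigma=\widetilde P_x/P_x$. Both assertions follow. ∎

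Call $\mathfrak d$ *elliptic* if $x$ is the only point of $V$ fixed by every element of $c$. This says that $Z(\mathsf H)^\circ$ is anisotropic. Equivalently, $x$ gives a vertex and $Z(\mathsf H)^\circ/Z(\mathsf G_x)^\circ$ is anisotropic.

Distinct Lusztig series are disjoint. So, by Clifford theory, induction from $K$ to $\widetilde P_x$ is a bijection between the irreducible representations lying over members of $\mathcal E$. Together with §2.1 and (J), this gives
$$\Pi(G_\xi)\cong\bigsqcup_{\mathfrak d}\Pi_G(\mathfrak d),\qquad 
\Pi_G(\mathfrak d)=\bigcup_{\rho\in\mathcal E\text{ cuspidal}}\operatorname{Irr}(K\mid\rho).\tag{6}$$
Here $\mathfrak d$ runs over the orbits of elliptic data with label $\xi$, and $\operatorname{Irr}(K\mid\rho)$ is the set of irreducible representations of $K$ containing $\rho$. The unipotent representations are those with $s=1$.

### 3.2. Passing to $H$

From now on $G^*$ is adjoint. Let $s\in\hat T$ satisfy $s^q\in W\sigma(s)$. Since $\hat G$ is simply connected, $\hat H=Z_{\hat G}(s)$ is connected [St, Theorem 8.1]. So the stabilizer $W_s$ of $s$ in $W$ is the Weyl group of $R_s$, and
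$$\{f\in W\sigma:f(s)=s^q\}=W_s\sigma_s$$
for a unique $\sigma_s$ preserving the positive roots of $R_s$. Let $H_s$ be the unramified group with cocharacter lattice $X$, roots $R_s$ and Frobenius $\sigma_s$. Its dual group is $\hat H$.

Let $\Sigma$ be a set of representatives for the $W$-orbits of those $s$ for which $Z(H_s)^\circ$ is anisotropic.

**Data.** Every elliptic datum is conjugate to one with $s\in\Sigma$. Indeed, a nonzero vector fixed by $W_s$ and $\sigma_s$ would give a line through $x$ fixed by $c$. Now observe that
$$\operatorname{Stab}_{\widetilde W}(s)=X\rtimes W_s=\widetilde W_{H_s},\qquad
\{f\in\widetilde W\sigma:f(s)=s^q\}=\widetilde W_{H_s}\sigma_s,$$
and that $W_{x,s}$ is the group $W_x$ formed for $H_s$. Therefore:

> $(x,s,c)$ is an elliptic datum for $G^*$ if and only if $(x,1,c)$ is an elliptic datum for $H_s$. The notion of conjugacy, the group $\mathsf H$ and the group $\widetilde A$ are the same on both sides.

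The label $\eta$ for $H_s$ restricts on $Z(\hat G)^\sigma$ to the label $\xi$ for $G^*$, because both are restrictions of $f(0)$. We write $\eta\mapsto\xi$ for this relation. Applying (6) to the pure inner forms $H_{s,\eta}$ gives
$$\bigsqcup_{s\in\Sigma}\ \bigsqcup_{\eta\mapsto\xi}\Pi(H_{s,\eta})_{\rm unip}\cong\bigsqcup_{\mathfrak d}\Pi_H(\mathfrak d),\tag{7}$$
with the *same index set* as in (6).

**Parameters.** For $s\in\Sigma$, choose $n_s\in\hat G\sigma$ that induces $\sigma_s$ on $\hat T$ and preserves a pinning of $\hat H$. Then $\hat H\rtimes\langle n_s\rangle={}^LH_s$, and
$$\{g\in\hat G\sigma:gsg^{-1}=s^q\}=\hat Hn_s.$$
Given a depth-zero parameter $\varphi$ with $\varphi(\zeta)=s$, let $\varphi_H$ agree with $\varphi$ on $\mathrm{Fr}$ and on $\mathrm{SL}_2(\mathbb C)$, and be trivial on inertia. Then $\varphi\mapsto\varphi_H$ is an $\hat H$-equivariant bijection onto the unramified parameters of $H_s$. It changes neither $S_\varphi$, nor $u_\varphi$, nor the centralizer of the image of $W_F$. So it matches cuspidal enhancements.

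Any depth-zero parameter can be conjugated so that $s=\varphi(\zeta)$ lies in $\hat T$, and then $s^q\in W\sigma(s)$. If $S_\varphi$ is finite, so is its subgroup $Z(\hat H)^{\sigma_s}$, and we may take $s\in\Sigma$. Combining this with (U) and (7), we obtain a bijection
$$\Phi(G_\xi)\xrightarrow{\ \sim\ }\bigsqcup_{\mathfrak d}\Pi_H(\mathfrak d).\tag{8}$$

## 4. Proof of (a) and (c)

**The surjection.** By (6) and (8), it suffices to map $\Pi_H(\mathfrak d)$ onto $\Pi_G(\mathfrak d)$ for each elliptic datum $\mathfrak d$.

Apply (5) to the datum $(x,1,c)$ of $H_s$. Its first term is trivial, so $\widetilde A$ is the quotient $\widetilde P_x/P_x$ formed in $H_{s,\eta}(F)$. In particular $\widetilde A$ is abelian. By (U), each cuspidal unipotent representation $\lambda$ of $\mathsf H(k)$ is fixed by $\widetilde A$ and has exactly $|\widetilde A|$ extensions to this vertex stabilizer. As $\lambda$ varies, these extensions make up $\Pi_H(\mathfrak d)$.

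Now use (5) for $G$. The character group $\Gamma^\vee$ acts freely by twisting on the extensions of $\lambda$, with $|A|$ orbits. By (J), $\mathcal O_\lambda$ also has $|A|$ elements. Choose a bijection between these $\Gamma^\vee$-orbits and the elements $\rho\in\mathcal O_\lambda$.

Since $\Gamma$ is abelian, $\Gamma^\vee$ acts transitively on $\operatorname{Irr}(K\mid\rho)$. Choose a $\Gamma^\vee$-equivariant map from the free orbit matched with $\rho$ onto $\operatorname{Irr}(K\mid\rho)$. The sets $\mathcal O_\lambda$ partition the cuspidal part of $\mathcal E$, so these maps together give a surjection $\Pi_H(\mathfrak d)\to\Pi_G(\mathfrak d)$. This defines $\mathrm{LLC}$.

**Its properties.** By construction, the semisimple label of $\mathrm{LLC}(\varphi,\epsilon)$ is $s=\varphi(\zeta)$. Twisting $\varphi$ by $z\in Z(\hat G)$ twists $\varphi_H$ by $z$. By (U), this acts on $\Pi_H(\mathfrak d)$ through $z|_\Gamma\in\Gamma^\vee$, so $\mathrm{LLC}$ commutes with weakly unramified twists. For $s=1$ we have $H_s=G^*$, and choosing the identity map recovers [FOS].

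Suppose $\varphi$ is trivial on $\mathrm{SL}_2(\mathbb C)$. Then $\varphi(\mathrm{Fr})$ has finite centralizer in $\hat H$, so $\hat H$ is a torus and $\widetilde A=1$. The representation is induced from $\pm R_{\mathsf T_f}(s)$ at the fixed point of $f$, where $f$ is $\sigma_s$ followed by translation by a lift of $\epsilon$ to $X$. This is the construction of [DR, §4]. Part (a) is proved.

**When it is bijective.** The map is bijective exactly when, for each $\mathfrak d$, the sets $\operatorname{Irr}(K\mid\rho)$ are disjoint and have $|\Gamma|$ elements each. Both conditions hold if every $\rho$ extends to $K$. Conversely, $\operatorname{Ind}_{P_x}^K\rho$ has dimension $|\Gamma|\dim\rho$, so if it has $|\Gamma|$ distinct constituents, they all extend $\rho$. Thus bijectivity is equivalent to the following form of Fujii's condition (B).

**(E)** *For every vertex $x$ and every Lusztig series $\mathcal E$ of $\mathsf G_x(k)$, each cuspidal $\rho\in\mathcal E$ extends to the stabilizer $K$ of $(x,\mathcal E)$.*

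**Formal degrees.** Assume (E). Let $\pi=\mathrm{LLC}(\varphi,\epsilon)$, and let $\pi_H$ be the unipotent representation with parameter $(\varphi_H,\epsilon)$. By (2), (4) and $|\widetilde A|=|A||\Gamma|$,
$$\frac{\operatorname{fdeg}\pi}{\operatorname{fdeg}\pi_H}
=q^{(\dim G-\dim H_s)/2}\cdot\frac{\dim\rho}{|\Gamma|\,|\mathsf G_x(k)|_{p'}}\cdot\frac{|\widetilde A|\,|\mathsf H(k)|_{p'}}{\dim\lambda}
=q^{(\dim G-\dim H_s)/2}.$$

On the dual side, $\mathrm{Ad}\circ\varphi=(\mathrm{Ad}\circ\varphi_H)\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the nontrivial eigenspaces of $s$ in $\operatorname{Lie}\hat G$. The representation $\mathfrak m$ is self-dual and tame, and has no inertia invariants. Hence its L-factor is $1$, its conductor is $\dim\mathfrak m$, and its root number has absolute value $1$. Therefore
$$|\gamma(0,\mathfrak m,\psi)|=q^{\dim\mathfrak m/2}=q^{(\dim G-\dim H_s)/2}.$$
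Since $S_\varphi=S_{\varphi_H}$, formula (1) for $\pi$ follows from formula (1) for $\pi_H$. This proves (c). ∎

## 5. The stabilizer of a vertex

It remains to prove (E) for the groups in (b). Unramified restriction of scalars does not affect (E), so we assume that $G$ is absolutely simple.

Let $I$ be the set of nodes of the affine Dynkin diagram. The simple affine root indexed by $i\in I$ determines a root $\alpha_i$ and a lattice in the root space $\mathfrak g_{\alpha_i}(\breve F)$. By unramified descent, we can choose generators $e_i$ of these lattices that are permuted by $\sigma$. Put $e=\sum_i e_i$.

Since $G$ is adjoint, the $\alpha_i$ generate $X^*(T)$. The only relation is $\sum m_i\alpha_i=0$, where the $m_i$ are the usual marks. Thus
$$T=\ker\bigl(M:\mathbb G_m^I\to\mathbb G_m\bigr),\qquad M\bigl((c_i)\bigr)=\prod c_i^{m_i}.\tag{9}$$

For results like the next lemma see [Fu, §5], [DLYZ, Proposition 3.14] and [Li]. We give a direct proof.

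**Lemma 2.** *The stabilizer of $e$ in $N(\breve F)$ maps isomorphically and $\sigma$-equivariantly onto $\Omega$.*

*Proof.* An element of the stabilizer permutes the $e_i$, and hence the simple affine roots. So its image in $\widetilde W$ lies in $\Omega$. The map is injective by (9), and equivariant because $\sigma(e)=e$.

Let $\omega\in\Omega$, and lift its linear part to $n\in N(\mathbb Z)$ in the Chevalley group. Using Chevalley basis vectors $X_i\in\mathfrak g_{\alpha_i}$, regard $M$ as a polynomial on $\bigoplus_i\mathfrak g_{\alpha_i}$. We claim that $n$ preserves $M$.

The element $n$ permutes the $X_i$ up to signs that do not depend on the field, so we may check the claim over $\mathbb C$. By Kostant's results on cyclic elements [Ko], some invariant polynomial on $\mathfrak g_{\mathbb C}$, homogeneous of degree $\sum m_i$, is nonzero at $\sum X_i$. Its restriction to $\bigoplus_i\mathfrak g_{\alpha_i}$ is $T$-invariant of that degree, so it is a nonzero multiple of $M$. This proves the claim.

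Thus $M(ne)=M(e)\neq0$. By (9), $tne=e$ for some $t\in T(\breve F)$. The image of $tn$ in $\Omega$ has the same linear part as $\omega$, so it equals $\omega$. ∎

Identify $\Omega$ with this stabilizer, and use the resulting lift of $\omega_\xi$ to define $G=G_\xi$. Since $\Omega$ is abelian, $\Omega^\sigma\subset G(F)$. The Frobenius $\phi=\phi_\xi$ permutes the $e_i$.

Fix a vertex $x\in\overline C^\phi$, and write $\mathsf G=\mathsf G_x$. Let $J\subset I$ index the simple affine roots vanishing at $x$. Then $I\setminus J$ is a single $\phi$-orbit, and the $e_j$ for $j\in J$ reduce to a $k$-pinning of $\mathsf G$. For any series $\mathcal E$ we obtain
$$K/P_x^+=\mathsf G(k)\rtimes\Gamma,$$
where $\Gamma\subset\Omega^\sigma_x$ preserves this pinning.

**Lemma 3.** *If one member of a diagonal orbit extends to $\mathsf G(k)\rtimes\Gamma$, then every member does.*

*Proof.* Let $\mathsf T$ be the torus of the pinning. Let $\mathsf T^+=\mathbb G_m^I$, with $\phi$ and $\Gamma$ permuting the coordinates. It contains $\mathsf T$ by (9), and it acts on $\mathsf G$ through its direct factor $\mathbb G_m^J=\mathsf T/Z(\mathsf G)$. Form $\mathsf G^+=(\mathsf G\rtimes\mathsf T^+)/\mathsf T$, identifying the two copies of $\mathsf T$.

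The group $\mathsf G^+(k)$ surjects onto $\mathsf G_{\rm ad}(k)$, so it is transitive on each diagonal orbit. Since $M$ is $\Gamma$-invariant, it defines a homomorphism $\mathsf G^+(k)\rtimes\Gamma\to k^\times$ with kernel $\mathsf G(k)\rtimes\Gamma$. Hence $\mathsf G^+(k)$ normalizes $\mathsf G(k)\rtimes\Gamma$, and conjugation carries extensions to extensions. ∎

## 6. Proof of (b)

We need one fact about finite orthogonal groups.

**Lemma 4.** *Let $\mathsf S=\mathrm{SO}(U)$, where $U$ is a nondegenerate quadratic space over $k$ of even dimension at least $4$. Let $\tau$ be the graph involution preserving a $k$-pinning. If $\rho\in\operatorname{Irr}\mathsf S(k)$ and $\rho^\tau\cong\rho^\delta$ for some $\delta\in\mathsf S_{\rm ad}(k)$, then $\rho^\tau\cong\rho$.*

*Proof.* If $p=2$, then $\delta$ is inner. Let $p$ be odd. Then $\tau$ is conjugation by a unique reflection, which is therefore rational. It suffices to show that the class of each $g\in\mathsf S(k)$ is fixed by $\tau$ or by $\delta$. For then the common character of $\rho^\tau$ and $\rho^\delta$ agrees everywhere with that of $\rho$.

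We use the classical description of centralizers in $\mathrm O(U)$ [SS, IV.2]. Suppose $g$ has a Jordan block of odd size with eigenvalue $\pm1$. Then $U$ has a nondegenerate $g$-stable $k$-subspace of odd dimension. The map equal to $-1$ on this subspace and to $1$ on its orthogonal complement centralizes $g$ and has determinant $-1$. So $\tau$ fixes the class of $g$.

If there is no such block, the centralizer of $g$ is connected. By Lang's theorem, the geometric class of $g$ then contains only one rational class, and $\delta$ fixes it. ∎

Let $G$ be as in (b), and let $\mathcal O\subset\mathcal E$ be a cuspidal diagonal orbit. By Lemma 3, it suffices to extend **one** member of $\mathcal O$ to $\mathsf G(k)\rtimes\Gamma$. Recall that an invariant irreducible representation always extends when $\Gamma$ is cyclic.

We may assume $\Gamma\ne1$. This excludes ${}^3D_4$, ${}^2E_6$, $E_8$, $F_4$ and $G_2$, where $\Omega^\sigma=1$. The $\phi$-orbit $I\setminus J$ is $\Gamma$-stable, and its nodes have a common mark $m$. For exceptional $G$ this leaves the following possibilities.

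| $G$ | type of $J$ |
|---|---|
| inner form of split $E_6$ | $D_4$ ($m=1$), $4A_1$ ($m=2$), $3A_2$ ($m=3$) |
| split $E_7$ | $A_7$ ($m=2$), $2A_3+A_1$ ($m=4$) |

**The orbit $\mathcal O$ is $\Gamma$-stable.** We use Lusztig's classification [Ca, §13.7]. A simple group of type $A$, $B$, $C$ or $D$ other than ${}^3D_4$ has at most one cuspidal unipotent representation, and a split group of type $A$ has none. The group ${}^3D_4$ has two, of different dimensions.

If $G$ is classical, $f$ acts by signed permutations of the standard coordinates. So $\mathsf H$ has only classical factors, none of them ${}^3D_4$. In the table, $\mathsf H$ either has only factors of type $A$ or is of type $D_4$. In all cases, the cuspidal unipotent representations of $\mathsf H(k)$ have distinct dimensions. By (4), the cuspidal orbits in $\mathcal E$ are distinguished by dimension, so $\Gamma$ preserves each of them.

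**Case 1: $m=1$.** This includes all groups of type $A_n$. The $\alpha_j$ for $j\in J$ are part of a basis of $X^*(T)$, so $Z(\mathsf G)$ is a torus. By Lang's theorem, $\mathcal O$ has a single member, which is therefore $\Gamma$-invariant.

Among the groups in (b), $\Omega^\sigma$ is non-cyclic only for split $D_{2n}$. There $I\setminus J$ would be a single node of mark $1$, and such a node has trivial stabilizer in $\Omega$. So $\Gamma$ is cyclic, and the member of $\mathcal O$ extends.

**Case 2: $m>1$ and $G$ is exceptional.** By the table, the simple factors of $\mathsf G$ are restrictions of scalars of split groups of type $A$. The same then holds for $\mathsf H$. Since $\mathsf H(k)$ has a cuspidal unipotent representation, $\mathsf H$ is a torus. Hence $\mathcal O=\mathcal E$ by (J).

Compose a nontrivial additive character of $k$ with the sum of the simple root coordinates given by the pinning. This is a $\Gamma$-invariant nondegenerate character of a maximal unipotent subgroup of $\mathsf G(k)$. The associated Gelfand–Graev representation has exactly one constituent in each rational Lusztig series [DLM, §3]. Its constituent in $\mathcal E$ is therefore $\Gamma$-invariant. It extends because $\Gamma$ is cyclic.

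**Case 3: $m>1$ and $G$ is of type $B_n$, $C_n$ or $D_n$.** Here $m=2$. For the forms in (b), $\phi$ fixes every node of mark $2$, so $I\setminus J$ is a single node. In the standard coordinates, the lattice $\mathbb Z^n\subset X$ defines a central cover $\mathsf G'=\mathsf G_1\times\mathsf G_2$ of $\mathsf G$, as follows.

| type | $\mathsf G'$ | $\mathsf G$ |
|---|---|---|
| $B_n$ | $\mathrm{SO}^{\pm}_{2l}\times\mathrm{SO}_{2(n-l)+1}$, with $2\le l\le n$ | $\mathsf G'$ |
| $C_n$ | $\mathrm{Sp}_{2l}\times\mathrm{Sp}_{2(n-l)}$, with $1\le l\le n-1$ | $\mathsf G'/\mu_2$ |
| $D_n$ | $\mathrm{SO}^{+}_{2l}\times\mathrm{SO}^{\pm}_{2(n-l)}$, with $2\le l\le n-2$ | $\mathsf G'/\mu_2$ |

Here $\mu_2$ is embedded diagonally. The group $\Gamma$ preserves $\mathbb Z^n$, so it acts on $\mathsf G'$ by pinned automorphisms. Each of these preserves or swaps the two factors.

*Pulling back.* We claim that there are diagonal orbits $\mathcal O_i\subset\operatorname{Irr}\mathsf G_i(k)$ with
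$$\Bigl(\bigoplus_{\rho\in\mathcal O}\rho\Bigr)\Big|_{\mathsf G'(k)}\cong\bigoplus_{\rho_1\in\mathcal O_1,\ \rho_2\in\mathcal O_2}\rho_1\boxtimes\rho_2.\tag{10}$$
This is clear in type $B_n$. In the other types, let $\mathsf M_i$ be the connected similitude group of $\mathsf G_i$. Its rational points induce all diagonal automorphisms. We have $\mathsf G(k)=L/k^\times$, where $L\subset\mathsf M_1(k)\times\mathsf M_2(k)$ is the normal subgroup of pairs with equal similitude factors.

Choose an irreducible representation $\tilde\rho_1\boxtimes\tilde\rho_2$ of the product whose restriction to $L$ contains a member of $\mathcal O$. The constituents of that restriction are then exactly the members of $\mathcal O$. Since $\mathsf M_i(k)/\mathsf G_i(k)$ is cyclic, $\tilde\rho_i|_{\mathsf G_i(k)}$ is the multiplicity-free sum of one diagonal orbit. This proves (10). In particular, $\mathcal O_1\times\mathcal O_2$ is $\Gamma$-stable.

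*Extending on the cover.* Let $\Gamma_i$ be the group of automorphisms of $\mathsf G_i$ induced by the elements of $\Gamma$ that preserve both factors. It is either trivial or generated by the involution $\tau$ of an even orthogonal factor. By Lemma 4, each $\rho_i\in\mathcal O_i$ is $\Gamma_i$-invariant, so it extends to $K_i=\mathsf G_i(k)\rtimes\Gamma_i$.

If no element of $\Gamma$ swaps the factors, take any $\rho'=\rho_1\boxtimes\rho_2$ in (10). It extends to $K_1\times K_2$, which contains $\mathsf G'(k)\rtimes\Gamma$.

If some element swaps them, then $n$ is even and this element is an involution. Use it to identify the two factors, so that $\mathcal O_1=\mathcal O_2$ and $K_1=K_2$. Take $\rho'=\rho_1\boxtimes\rho_1$. It extends to the wreath product $K_1\wr\mathbb Z/2$, which contains $\mathsf G'(k)\rtimes\Gamma$.

*Descending.* By (10), $\rho'$ occurs in exactly one $\rho\in\mathcal O$, and it occurs once. So $\rho$ is $\Gamma$-invariant, and an operator $T_\gamma$ on $\rho$ implementing $\gamma\in\Gamma$ preserves the subspace $\rho'$. Scale $T_\gamma$ to agree on this subspace with the extension just constructed. Then $T_\gamma T_{\gamma'}$ and $T_{\gamma\gamma'}$ are proportional by Schur's lemma and agree on $\rho'$. Hence they are equal, and $\rho$ extends to $\mathsf G(k)\rtimes\Gamma$.

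This proves (E) for all groups in (b), and completes the proof of the Theorem. ∎
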